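\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\lsup}{\varlimsup_n n^{-1}\log}
\newcommand{\linf}{\varliminf_n n^{-1}\log}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A criterion for large deviations]
{A criterion for large deviations of semimartingales with continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large deviations, semimartingale, cumulant, feedback, Lavrentiev gap, Osgood condition}
\subjclass{60F10}

\begin{abstract}
We study It\^o equations in $\R^d$ with small Wiener and Poisson noise. The coefficients are continuous and of linear growth; they may depend on the past and may degenerate. We find the best large deviation bounds valid for all solutions and approximate solutions, such as Euler schemes. This gives a necessary and sufficient condition for all of them to obey the large deviation principle. In the nondegenerate case the condition is the absence of a Lavrentiev gap, which improves a theorem of Liptser and Pukhalskii. For the equation itself, with elliptic diffusion, we determine exactly which moduli of continuity of the jump coefficient guarantee the principle. For any other modulus it can fail with every rate function.
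\end{abstract}
\maketitle

\noindent{Main notations}
\[
\begin{array}{ll}
D,\ C, & \text{the c\`adl\`ag and the continuous functions $[0,T]\to\R^d$;}\\
\|X\|_t,\ \|X\|_{t-},\ \|X\|, & \text{the supremum of $|X_s|$ over $s\le t$, over $s<t$, over $s\le T$;}\\
w(X,\Delta), & \sup\{|X_t-X_s|:|t-s|\le\Delta\};\\
\chi(s), & e^s-1-s;\\
\text{negligible events $A_n$,} & \text{events with $n^{-1}\log P(A_n)\to-\infty$.}
\end{array}
\]

\section{\bf Setting, earlier work, method}

\noindent{\bf 1.} Fix $T>0$ and $x\in\R^d$. For each $n$ take a stochastic basis $(\Omega,\mathcal F,(\mathcal F^n_t),P)$ carrying a finite-dimensional Wiener process $W^n$ and a Poisson measure $p^n(dt,du)$ with compensator $q^n=n\,dt\,q(du)$. Here $q$ is a $\sigma$-finite measure on a Blackwell space $E$. Let $a(t,X)$, $b(t,X)$, $f(t,X,u)$ be predictable functionals of $X\in D$. With an adapted process $X^n$ having paths in $D$ we associate
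\begin{multline}\label{Y}
Y^n_t=x+\int_0^ta(s,X^n)\,ds+\frac1{\sqrt n}\int_0^tb(s,X^n)\,dW^n_s\\
+\frac1n\int_0^t\!\int_Ef(s,X^n,u)\,[p^n-q^n](ds,du).
\end{multline}
The It\^o equation under study is
\begin{equation}\label{eq}
X^n=Y^n,
\end{equation}
and its cumulant is
\[
G(\lambda;t,X)=\lambda\cdot a(t,X)+\tfrac12|b(t,X)^{\top}\lambda|^2+\int_E\chi(\lambda\cdot f(t,X,u))\,q(du),\qquad\lambda\in\R^d .
\]
Two conditions are in force throughout.

\smallskip
{\bf I} (linear growth). There are a constant $l$ and a measurable $h\ge0$ such that
\[
|a(t,X)|\vee|b(t,X)|\le l(1+\|X\|_{t-}),\qquad|f(t,X,u)|\le l\,h(u)(1+\|X\|_{t-}),
\]
and $K(s)=\int_E\chi(sh(u))\,q(du)$ is finite for all $s\ge0$.

\smallskip
{\bf II} (continuity). If $X^k\in D$, $\phi\in C$ and $\|X^k-\phi\|\to0$, then for every $\lambda$
\[
\int_0^T|G(\lambda;t,X^k)-G(\lambda;t,\phi)|\,dt\to0 .
\]

These are the standing conditions of Liptser and Pukhalskii \cite{LP}, except that their pointwise continuity of $a,b,f$ is replaced by a consequence of it.

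\begin{definition}
A sequence $X^n$, $n\ge1$, is an {\it approximate solution} if the events $\{\|X^n-Y^n\|\ge\delta\}$ are negligible for every $\delta>0$.
\end{definition}

Any sequence of weak solutions of \eqref{eq} is an approximate solution. So is any Euler scheme whose step and accumulated rounding error tend to zero (Lemma \ref{L32}).

\medskip
\noindent{\bf 2.} The Markov case goes back to Freidlin and Wentzell \cite{FW}. The main theorem of \cite{LP} proves the large deviation principle (LDP) for \eqref{eq} with $d=1$ under two further conditions. One is nondegeneracy, and the other is an integrable majorant for the Lagrangian along truncations of a path; see {\bf III} and {\bf IV} below.

The closest later work is that of Puhalskii \cite{P01,P04}. He shows that every large deviation accumulation point solves a maxingale problem, and gives sufficient conditions for that problem to have a unique solution. For diffusions, \cite{P04} shows this uniqueness to be equivalent to uniqueness for an idempotent It\^o equation. The weak convergence method \cite{BDM,CF} allows degenerate coefficients when the controlled limit equation has unique solutions, and the method of \cite{FK} rests on a comparison principle. Diffusions with logarithmic moduli of continuity are treated in \cite{FZ}. Jump rates that vanish at a boundary, and the optimality of conditions on their decay, are treated in \cite{AAPR}.

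\medskip
\noindent{\bf 3.} Under {\bf I} and {\bf II} alone we identify the best lower bound common to all approximate solutions. It is given by a deterministic functional $\bar I$, which may exceed the usual action $I$. All approximate solutions obey the LDP if and only if $\bar I=I$. We also show that condition {\bf IV} cannot simply be deleted from the theorem of \cite{LP}, and we find the optimal modulus of continuity that replaces it in the elliptic case.

The upper bound follows \cite{LP}. The lower bound rests on a local form of Puhalskii's maxingale property. The main new step is the converse: we let an opponent choose the rounding errors of an Euler scheme, and obtain a finite game. Either the opponent spoils the lower bound, or the other player has a good strategy. We turn that strategy into a feedback by the device of control with a guide, due to Krasovskii and Subbotin \cite{KS}. Our first counterexample uses the curve $t^{1/3}$ of Mani\`a's example of the Lavrentiev phenomenon; see \cite{CM}.

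The results are stated in Section 2. Sections 3--5 establish tightness and the two bounds. Section 6 studies the game, and Section 7 proves the criterion. Explicit conditions are treated in Section 8 and counterexamples in Section 9.

\section{\bf Action. Feedback action. Main results}

\noindent{\bf 1.} By {\bf I}, the cumulant is smooth and convex in $\lambda$, and
\begin{equation}\label{Gam}
|G(\lambda;t,X)|\le\Gamma\big(|\lambda|(1+\|X\|_{t-})\big),\qquad\Gamma(s)=ls+\tfrac12l^2s^2+K(ls).
\end{equation}
Hence its gradient $\nabla G$ in $\lambda$ is bounded when $\lambda$ and $\|X\|$ are. Taking a finite net of values of $\lambda$ and arguing by subsequences, we get from {\bf II}, for every $R$ and every compact $\mathcal K\subset C$,
\begin{equation}\label{UC}
\lim_{\delta\to0}\ \sup_{\psi\in\mathcal K,\ \|X-\psi\|\le\delta}\ \int_0^T\sup_{|\lambda|\le R}|G(\lambda;t,X)-G(\lambda;t,\psi)|\,dt=0 .
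\end{equation}
Since $G(\lambda;t,X)$ depends only on the values of $X$ before $t$, this also applies on any initial interval. Put
\[
H(y;t,X)=\sup_{\lambda}[\lambda\cdot y-G(\lambda;t,X)]\ge0 .
\]
The supremum is attained at $\lambda$ exactly when $y=\nabla G(\lambda;t,X)$. Let $I_{s,t}(\phi)=\int_s^tH(\dot\phi_v;v,\phi)\,dv$ if $\phi$ is absolutely continuous on $[s,t]$, and $I_{s,t}(\phi)=\infty$ otherwise. The {\it action} $I(\phi)$ equals $I_{0,T}(\phi)$ if $\phi_0=x$, and $\infty$ otherwise.

\begin{definition}
A {\it feedback} is a partition $0=t_0<\dots<t_m=T$ together with arbitrary maps $\lambda_i$ from continuous paths on $[0,t_i]$ to $\R^d$. A {\it trajectory} of the feedback is an absolutely continuous $\psi$ on some $[0,\tau]$, $0\le\tau\le T$, such that $\psi_0=x$ and
\[
\dot\psi_t=\nabla G\big(\lambda_i(\psi|_{[0,t_i]});t,\psi\big)\quad\text{for a.e. }t\in(t_i,t_{i+1}\wedge\tau).
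\]
Let $\bar I_\e(\phi)$ be the infimum of those $M$ for which there is a feedback {\it all} of whose trajectories satisfy
\begin{equation}\label{adm}
\|\psi-\phi\|_\tau\le\e,\qquad I_{0,\tau}(\psi)\le M
\end{equation}
($\inf\varnothing=\infty$). The {\it feedback action} of $\phi\in C$ is $\bar I(\phi)=\sup_{\e>0}\bar I_\e(\phi)$.
\end{definition}

\noindent{\bf 2.} For a sequence $X^n$ and $\phi\in C$ define the local exponents
\begin{align*}
J^-(\phi)&=-\lim_{\e\to0}\lsup P(\|X^n-\phi\|<\e),\\
J^+(\phi)&=-\lim_{\e\to0}\linf P(\|X^n-\phi\|<\e).
\end{align*}

\begin{theorem}\label{T1}
Let {\bf I} and {\bf II} hold and let $\phi\in C$. Every approximate solution satisfies
\[
I(\phi)\le J^-(\phi)\le J^+(\phi)\le\bar I(\phi).
\]
Both bounds are exact: some approximate solution has $J^+(\phi)=I(\phi)$, and the supremum of $J^+(\phi)$ over approximate solutions is $\bar I(\phi)$.
\end{theorem}

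The LDP is understood in the Skorokhod topology, with speed $n$ and a lower semicontinuous rate function.

\begin{theorem}\label{T2}
Under {\bf I} and {\bf II} the following are equivalent:

{\rm(a)} $\bar I=I$ on $C$;

{\rm(b)} every approximate solution obeys the LDP with the rate function $I$;

{\rm(c)} every approximate solution obeys the LDP with some rate function.

\noindent In particular, {\rm(a)} implies the LDP for all weak solutions of \eqref{eq}. The level sets of $I$ are compact, and under {\rm(a)} the LDP bounds also hold for measurable sets in the uniform topology.
\end{theorem}

\noindent{\bf 3.} The feedback action has a classical meaning under the next condition.

\smallskip
{\bf III} (nondegeneracy). If $I(\phi)<\infty$, there is $\delta>0$ such that for every $y\in\R^d$
\[
\sup_{\|X-\phi\|\le\delta}\ \operatorname*{ess\,sup}_{t\le T}H(y;t,X)<\infty .
\]
This follows from condition III of \cite{LP}, which asks for a locally bounded and continuous solution $\lambda$ of $y=\nabla G(\lambda;t,X)$. The remaining condition of \cite{LP} is the following.

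\smallskip
{\bf IV.} If $I(\phi)<\infty$ and $\phi^N_t=x+\int_0^t\dot\phi_s1\{|\dot\phi_s|\le N\}\,ds$, then $\sup_NH(\dot\phi_t;t,\phi^N)$ is integrable on $[0,T]$.

\smallskip
Define the relaxed action
\[
I^{\rm Lip}(\phi)=\sup_{\e>0}\ \inf\{I(\psi):\psi\text{ is Lipschitz},\ \|\psi-\phi\|\le\e\}.
\]
One speaks of a {\it Lavrentiev gap} if $I^{\rm Lip}(\phi)>I(\phi)$ for some $\phi\in C$.

\begin{theorem}\label{T3}
Under {\bf I} and {\bf II} we have $\bar I\ge I^{\rm Lip}\ge I$. If {\bf III} holds too, then $\bar I=I^{\rm Lip}$, so the assertions of Theorem \ref{T2} hold if and only if there is no Lavrentiev gap. Conditions {\bf III} and {\bf IV} together exclude a gap.
\end{theorem}

{\it Remark.} If the hypotheses hold for every $T$, the usual projective limit argument \cite[\S4.6]{DZ} gives the LDP on $[0,\infty)$. Thus Theorems \ref{T2} and \ref{T3} contain \cite[Theorem 2.1]{LP} and extend it to every dimension.

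\medskip
\noindent{\bf 4.} A {\it modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We say that $f$ has modulus $\omega$ if on each bounded set of paths
\[
|f(t,X,u)-f(t,X',u)|\le{\rm const}\cdot h(u)\,\omega(\|X-X'\|_t).
\]
The same definition, without $h$, applies to $a$ and $b$. Whenever the inverse function $K^{-1}$ appears, we assume $q(h>0)>0$.

\begin{theorem}\label{T4}
Under {\bf I} and {\bf II}, each of the following implies $\bar I=I$.

{\rm(a)} The matrix $bb^\top$ is uniformly positive definite on bounded sets of paths, and $f$ has a modulus $\omega$ with
\begin{equation}\label{osg}
\int_0^1\frac{K^{-1}(1/r)}{\omega(r)}\,dr=\infty .
\end{equation}

{\rm(b)} All of $a,b,f$ have a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$.

{\rm(c)} Condition {\bf III} holds, and the coefficients depend on $(t,X)$ only through $X_{t-}$.
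\end{theorem}

Parts (b) and (c) are within reach of earlier methods and are included to show how the criterion covers them. Part (a) needs no modulus for $a$ or $b$. It is optimal for every jump measure, already for exact solutions.

\begin{theorem}\label{T5}
Let $E,q,h$ be as in {\bf I}, and let $\omega$ be a modulus for which the integral in \eqref{osg} converges. There are $z_*>0$ and a bounded continuous function $g(t,y)$, with modulus $\omega$ in $y\in\R$, having the following property. For $d=1$, $x=0$ and
\begin{equation}\label{ex}
b=1,\qquad f=g(t,X_{t-})\,h(u)1\{h(u)\ge z_*\},\qquad a=\int_Ef\,dq,
\end{equation}
equation \eqref{eq} has a unique strong solution, and this solution does not obey the LDP with any rate function.
\end{theorem}

{\it Remark 1.} Let $\omega(r)=r\log^p(1/r)$ near zero. For bounded $h$, condition \eqref{osg} means $p\le2$. For Gaussian $q$ and $h(u)=|u|$ it means $p\le3/2$. Osgood's condition in (b) means $p\le1$.

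\smallskip
{\it Remark 2.} The coefficients \eqref{ex} satisfy conditions I--III of \cite{LP}, by Lemma 9.1 there. So those three conditions do not imply any LDP.

\smallskip
{\it Remark 3.} The necessity in Theorem \ref{T2} concerns approximate solutions. It is false for exact solutions alone: Section 9 exhibits an equation whose unique solution obeys the LDP with the rate function $I$ although $\bar I\ne I$. We do not give a criterion for an individual exact solution.

\section{\bf Exponential tightness}

For a predictable $\lambda$ with $|\lambda_t|(1+\|X^n\|_{t-})\le\theta$ put
\[
Z^n_t(\lambda)=\exp n\Big[\int_0^t\lambda_s\cdot dY^n_s-\int_0^tG(\lambda_s;s,X^n)\,ds\Big].
\]
By It\^o's formula this is a positive local martingale. By \eqref{Gam}, $Z^n_t(\lambda)^2\le e^{nc_\theta}Z^n_t(2\lambda)$ with $c_\theta=T(\Gamma(2\theta)+2\Gamma(\theta))$. Consequently
\begin{equation}\label{mart}
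Z^n(\lambda)\text{ is a martingale and }EZ^n_T(\lambda)^2\le e^{nc_\theta}.
\end{equation}

\begin{lemma}\label{L31}
Suppose the events $\{\|X^n\|_t>1+\|Y^n\|_t\text{ for some }t\}$ are negligible. For all $M,\e>0$ there is $\Delta>0$ such that
\[
\lsup P(w(Y^n,\Delta)>\e)\le-M .
\]
\end{lemma}

\begin{proof}
Let $A_t=1+\|X^n\|_t$, $U_t=\int_0^tdY^n_s/A_{s-}$ and $t_i=iT/m$. Apply Doob's inequality to $Z^n(\lambda)$ with $\lambda_t=\pm\theta e\,1_{(t_i,t_{i+1}]}(t)/A_{t-}$, where $e$ is a coordinate vector. This gives
\[
P\Big(\max_i\sup_{t_i\le t\le t_{i+1}}|U_t-U_{t_i}|>\gamma\Big)\le2dm\exp\big(-n[\theta\gamma/\sqrt d-\Gamma(\theta)T/m]\big).
\]
For any $\gamma>0$ the square bracket exceeds $M$ if first $\theta$ and then $m$ are large. Outside this event and the negligible one, integration by parts yields, for $t_i\le t\le t_{i+1}$,
\[
|Y^n_t-Y^n_{t_i}|=\Big|A_t(U_t-U_{t_i})-\int_{t_i}^t(U_s-U_{t_i})\,dA_s\Big|\le2\gamma(2+\|Y^n\|_t).
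\]
For $\gamma=1/4$ it follows that $2+\|Y^n\|_t$ at most doubles on each interval. So it never exceeds $c=2^m(2+|x|)$. Now repeat the argument with $\gamma=\e/(6c)$ and a new $m$, and take $\Delta=T/m$.
\end{proof}

\begin{lemma}\label{L32}
{\rm(i)} Let $\delta_n\to0$. Suppose that, almost surely, for each $t$ there is $s\in[(t-\delta_n)^+,t]$ with $|X^n_t-Y^n_s|\le\delta_n$. Then $X^n$ is an approximate solution.

{\rm(ii)} For every approximate solution and every $M$ there is a compact $\mathcal K_M\subset C$ such that, for the uniform distance and all $\delta>0$,
\[
\lsup P(\dist(X^n,\mathcal K_M)\ge\delta)\le-M .
\]
\end{lemma}

\begin{proof}
Lemma \ref{L31} applies in both cases. In (i) we have $\|X^n-Y^n\|\le\delta_n+w(Y^n,\delta_n)$, which proves the claim.

In (ii) let $\Delta_k$ correspond to $\e=1/k$. Let $\mathcal K_M$ consist of the $\psi\in C$ with $\psi_0=x$ and $w(\psi,\Delta_k)\le1/k$ for all $k$. Take any sequence in $D$ whose $j$th term starts at $x$ and satisfies the first $j$ inequalities. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a point of $\mathcal K_M$. Hence finitely many of the inequalities force $\dist(Y^n,\mathcal K_M)<\delta/2$, and the claim follows.
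\end{proof}

In particular approximate solutions exist: take $X^n_t=Y^n_{\lfloor nt\rfloor/n}$, defined recursively.

\section{\bf Upper bound}

For a step function $\lambda$ put
\[
S_{s,t}(\lambda,\psi)=\int_s^t\lambda_v\cdot d\psi_v-\int_s^tG(\lambda_v;v,\psi)\,dv .
\]
The first assertion below is the $d$-dimensional form of \cite[Lemma 6.1]{LP}.

\begin{lemma}\label{L41}
For $\psi\in C$ we have $I_{s,t}(\psi)=\sup_\lambda S_{s,t}(\lambda,\psi)$. The level sets of $I$ are compact in $C$.
\end{lemma}

\begin{proof}
Let $\psi$ be absolutely continuous. The supremum defining $H$ may be restricted to rational vectors. By monotone convergence, $I_{s,t}(\psi)$ is the supremum of $S_{s,t}(\lambda,\psi)$ over measurable $\lambda$ with finitely many values. Each of these is a bounded a.e.\ limit of step functions.

If $\psi$ is not absolutely continuous, there are finite families of disjoint intervals, of arbitrarily small total length, on which the norms of the increments of $\psi$ add up to at least some $\gamma>0$. On each interval take $\lambda$ of norm $\theta$ along the increment, and elsewhere take $\lambda=0$. The supremum is then at least $\theta\gamma$ for every $\theta$.

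By {\bf II}, $I$ is therefore lower semicontinuous. Finally, \eqref{Gam} gives
\[
\theta|\dot\psi_t|/(1+\|\psi\|_t)\le H(\dot\psi_t;t,\psi)+\Gamma(\theta).
\]
Taking $\theta=1$ shows that a level set is bounded. Taking $\theta$ large shows that it is equicontinuous.
\end{proof}

In the rest of this section and in the next, fix an approximate solution and an infinite set $\mathcal N$ of integers. For $\psi\in C$ let
\[
J_t(\psi)=-\lim_{\delta\to0}\varlimsup_{n\in\mathcal N}n^{-1}\log P(\|X^n-\psi\|_t<\delta).
\]
This is nondecreasing in $t$ and depends only on $\psi|_{[0,t]}$. Also $J_0(\psi)=0$ if $\psi_0=x$, and $J_0(\psi)=\infty$ otherwise.

\begin{lemma}\label{L42}
$J_t(\psi)\ge J_s(\psi)+I_{s,t}(\psi)$ for $s<t$. In particular $J_T\ge I$.
\end{lemma}

\begin{proof}
Fix a step function $\lambda$ vanishing outside $(s,t]$, and $\e>0$. Let $Z$ be the martingale \eqref{mart} for $\lambda_v1\{\|X^n\|_{v-}\le\|\psi\|+1\}$. If $\delta$ is small, then by {\bf II} we have $Z_t\ge\exp n[S_{s,t}(\lambda,\psi)-\e]$ whenever $\|X^n-\psi\|_t<\delta$ and $\|X^n-Y^n\|<\delta$. Since $E(Z_t|\mathcal F^n_s)=1$,
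\[
P(\|X^n-\psi\|_t<\delta)\le e^{-n[S_{s,t}(\lambda,\psi)-\e]}P(\|X^n-\psi\|_s<\delta)+P(\|X^n-Y^n\|\ge\delta).
\]
It remains to apply Lemma \ref{L41}.
\end{proof}

\section{\bf Lower bound}

The equation $\dot\psi=\nabla G(\lambda;t,\psi)$ may have many solutions. We show that the bound of Lemma \ref{L42} is attained along at least one of them.

\begin{lemma}\label{L51}
Let $s<t$, $\lambda\in\R^d$, $J_s(\psi^0)<\infty$ and $\|\psi^0\|_s<c$. There are $\tau\in(s,t]$ and $\psi\in C$, equal to $\psi^0$ on $[0,s]$, such that
\[
\dot\psi_v=\nabla G(\lambda;v,\psi)\ \text{ a.e. on }(s,\tau),\qquad J_\tau(\psi)=J_s(\psi^0)+I_{s,\tau}(\psi),
\]
and either $\tau=t$ or $\|\psi\|_\tau\ge c$.
\end{lemma}

\begin{proof}
Write $j=J_s(\psi^0)$. Put $\sigma_n=t\wedge\inf\{v\ge s:\|X^n\|_v\ge c\}$ and $Z_n=Z^n_T(\lambda1_{(s,\sigma_n]})$. By \eqref{mart}, $E(Z_n|\mathcal F^n_s)=1$ and $EZ_n^2\le e^{nc'}$ for some $c'$. Choose $M>c'+2j$.

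Let $\mathcal R$ be the set of $(\psi,\tau)\in\mathcal K_M\times[s,t]$ such that $\psi=\psi^0$ on $[0,s]$ and either $\tau=t$ or $\|\psi\|_\tau\ge c$. It is compact. We claim that some pair in $\mathcal R$ satisfies
\begin{equation}\label{claim}
J_T(\psi)\le j+S_{s,\tau}(\lambda,\psi).
\end{equation}
Suppose not. On the event
\[
A_n(\psi,\tau,\delta)=\{\|X^n-\psi\|<\delta,\ |\sigma_n-\tau|<\delta,\ \|X^n-Y^n\|<\delta\}
\]
we have $n^{-1}\log Z_n\le S_{s,\tau}(\lambda,\psi)+o(1)$ as $\delta\to0$, uniformly in $n$. Hence each pair in $\mathcal R$ has a $\delta>0$ with
\[
\varlimsup_{n\in\mathcal N}n^{-1}\log E[Z_n;A_n(\psi,\tau,\delta)]<-j .
\]
Cover $\mathcal R$ by finitely many of the corresponding neighbourhoods. If $\delta_0$ is small, the inequalities
\[
\|X^n-\psi^0\|_s<\delta_0,\qquad\dist(X^n,\mathcal K_M)<\delta_0,\qquad\|X^n-Y^n\|<\delta_0
\]
imply one of these finitely many events. Otherwise, letting $\delta_0\to0$, we would find pairs outside the cover that converge to a point of $\mathcal R$.

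By the Cauchy--Schwarz inequality, the event where the second or third inequality fails contributes at most $\exp(n[c'-M+o(1)]/2)$ to $EZ_n$. Therefore
\[
P(\|X^n-\psi^0\|_s<\delta_0)=E[Z_n;\|X^n-\psi^0\|_s<\delta_0]
\]
has upper exponential rate less than $-j$ along $\mathcal N$. This contradicts the definition of $j$ and proves \eqref{claim}.

For that pair $\tau>s$, and Lemmas \ref{L42} and \ref{L41} give
\[
j+I_{s,\tau}(\psi)\le J_\tau(\psi)\le J_T(\psi)\le j+S_{s,\tau}(\lambda,\psi)\le j+I_{s,\tau}(\psi).
\]
All these terms are finite and equal. So $\psi$ is absolutely continuous on $[s,\tau]$, and the supremum defining $H(\dot\psi_v;v,\psi)$ is attained at $\lambda$ for a.e.\ $v$.
\end{proof}

\begin{lemma}\label{L52}
Suppose all trajectories of a feedback satisfy \eqref{adm}. Then it has a Lipschitz trajectory on $[0,T]$, and
\[
\linf P(\|X^n-\phi\|<2\e)\ge-M .
\]
\end{lemma}

\begin{proof}
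Take $c>\|\phi\|+\e$. Apply Lemma \ref{L51} on the successive intervals of the partition, with the vectors $\lambda_i$ prescribed by the feedback. By \eqref{adm} the alternative $\|\psi\|_\tau\ge c$ never occurs. We obtain a trajectory $\psi$ on $[0,T]$ with $\|\psi-\phi\|\le\e$ and $J_T(\psi)=I(\psi)\le M$. It is Lipschitz, since only finitely many vectors $\lambda_i$ are used. This proves the bound for the upper limit along $\mathcal N$, and $\mathcal N$ is arbitrary.
\end{proof}

\section{\bf A finite game}

\noindent{\bf 1.} Fix $\phi\in C$ with $\phi_0=x$, numbers $0<\delta\le\e\le1$, and an integer $m$ with $\eta:=m^{-2}\le\delta$. Put $t_i=iT/m$ and $\mathbb L=x+(\eta/\sqrt d)\mathbb Z^d$. Every point lies within $\eta/2$ of $\mathbb L$. Ties in rounding are broken by a fixed rule.

The game starts at $y_0=x$. At stage $i=0,\dots,m-1$ the {\it opponent} picks $\xi_i\in\mathbb L$ with $|\xi_i-y_i|\le\delta$. Let $\xi$ be the step path equal to $\xi_j$ on $[t_j,t_{j+1})$. Then
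\[
G_i(\lambda)=\int_{t_i}^{t_{i+1}}G(\lambda;t,\xi)\,dt
\]
is determined by the moves made so far. Next the {\it controller} picks $y_{i+1}\in\mathbb L$ with $|y_{i+1}-\phi_{t_{i+1}}|\le\e$ and pays
\[
\ell_i=\sup_\lambda\big[\lambda\cdot(y_{i+1}-y_i)-\eta|\lambda|-G_i(\lambda)\big]\in[0,\infty].
\]
The game is finite and has perfect information. By backward induction it has a value $v(\e,\delta,m)$: the controller can guarantee $\sum\ell_i\le v$, and the opponent can guarantee $\sum\ell_i\ge v$. The value is nondecreasing in $\delta$. Put
\[
v_\e(\phi)=\lim_{\delta\to0}\varlimsup_{m\to\infty}v(\e,\delta,m).
\]

\begin{lemma}\label{L61}
There is an approximate solution with
\[
\linf P(\|X^n-\phi\|<\e/2)\le-v_\e(\phi).
\]
\end{lemma}

\begin{proof}
First fix $\delta\le\e/2$ and $m$, and define $X^n$ recursively. Let $\xi_i$ be the opponent's optimal move if $y_1,\dots,y_i$ are legal, and let $\xi_i=y_i$ otherwise. Put $X^n=\xi_i$ on $[t_i,t_{i+1})$. This determines $Y^n$ up to $t_{i+1}$ by \eqref{Y}. Let $y_{i+1}$ be the point of $\mathbb L$ nearest to $y_i+Y^n_{t_{i+1}}-Y^n_{t_i}$. Finally put $X^n_T=y_m$. Then
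\begin{equation}\label{round}
|X^n_{t_i}-Y^n_{t_i}|\le\delta+1/m,\qquad0\le i\le m .
\end{equation}

Given a legal history up to $t_i$, the conditional expectation of $\exp(n\lambda\cdot(Y^n_{t_{i+1}}-Y^n_{t_i}))$ is $e^{nG_i(\lambda)}$, by \eqref{mart}. By Chebyshev's inequality, a prescribed value of $y_{i+1}$ has conditional probability at most $e^{-n\ell_i}$. If $\|X^n-\phi\|<\e/2$, then all the $y_i$ are legal. Therefore
\[
P(\|X^n-\phi\|<\e/2)\le N(m)\,e^{-nv(\e,\delta,m)},
\]
where $N(m)$ is the number of legal sequences $y_1,\dots,y_m$.

Choose $\delta_j\to0$ and $m_j\to\infty$ with $v(\e,\delta_j,m_j)\to v_\e(\phi)$. Choose increasing $n_j$ with $n_j^{-1}\log N(m_j)\to0$, and use the $j$th game for $n_j\le n<n_{j+1}$. By \eqref{round} and Lemma \ref{L32}(i), the result is an approximate solution.
\end{proof}

\noindent{\bf 2.} We now convert a strategy of the controller into a feedback.

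\begin{lemma}\label{L62}
$\bar I_{2\e}(\phi)\le v_\e(\phi)$.
\end{lemma}

\begin{proof}
Let $v_\e(\phi)<M<M'$. Fix $\delta$ such that $v(\e,\delta,m)\le M$ for all large $m$. Fix $k$ with $k\delta^2/8>M'$, and put $c=\|\phi\|+3$. Let $R$ bound both $|\nabla G|$ and $\lambda\cdot\nabla G-G$ for $|\lambda|\le k\delta$ and $\|X\|\le c$. The integer $m$ will be chosen last.

Given a path $\psi$, let the opponent play the point $\xi_i$ of $\mathbb L$ nearest to $\psi_{t_i}$, and let $y_{i+1}$ be the controller's optimal reply. Define
\[
z_i=y_i-\psi_{t_i},\qquad\lambda_i=kz_i,
\]
with $\lambda_i=0$ after an illegal move. This is a feedback. Let $\psi$ be one of its trajectories, defined on $[0,\tau]$. We prove by induction that $|z_j|\le\delta/2$ whenever $t_j\le\tau$. Note that $z_0=0$.

Assume the bound for all $i<j$. Then the moves $\xi_i$, $i<j$, are legal, and $\sum_{i<j}\ell_i\le M$. Also $|\lambda_i|\le k\delta$ and $|\psi_{t_i}|\le c-3/2$. If $RT/m<1$, it follows that on $[0,t_j]$ the path $\psi$ is bounded by $c$ and is $R$-Lipschitz. Hence $\|\xi-\psi\|_{t_j-}\le RT/m+\eta$.

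Along a trajectory,
\[
I_{t_i,t_{i+1}}(\psi)=\lambda_i\cdot(\psi_{t_{i+1}}-\psi_{t_i})-\int_{t_i}^{t_{i+1}}G(\lambda_i;t,\psi)\,dt .
\]
Sum over $i$ and use $2z_i\cdot(z_{i+1}-z_i)=|z_{i+1}|^2-|z_i|^2-|z_{i+1}-z_i|^2$. We get
\begin{multline}\label{track}
I_{0,t_j}(\psi)+\frac k2|z_j|^2=\sum_{i<j}\Big[\lambda_i\cdot(y_{i+1}-y_i)-\int_{t_i}^{t_{i+1}}G(\lambda_i;t,\psi)\,dt\Big]\\
+\frac k2\sum_{i<j}|z_{i+1}-z_i|^2 .
\end{multline}
The $R$-Lipschitz paths starting at $x$ form a compact set. By \eqref{UC} and the definition of $\ell_i$, the first sum is therefore at most $M+k\delta m\eta+o(1)=M+o(1)$ as $m\to\infty$, uniformly in $\psi$ and $j$.

For the second sum, take $\lambda$ of norm $\theta$ along $y_{i+1}-y_i$ in the definition of $\ell_i$. This gives
\[
|z_{i+1}-z_i|\le\frac{\ell_i}\theta+\frac{B_\theta}m,\qquad B_\theta=1+RT+\frac{T\,\Gamma(\theta(1+c))}\theta .
\]
Thus $\sum_{i<j}|z_{i+1}-z_i|^2\le2M^2/\theta^2+2B_\theta^2/m$. Choose first $\theta$ and then $m$ large, independently of $\psi$ and $j$, so that the right side of \eqref{track} is at most $(M+M')/2$. Then $|z_j|<\delta/2$ by the choice of $k$, which completes the induction. We have also shown that $I_{0,t_j}(\psi)\le(M+M')/2$.

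On the last, possibly incomplete, interval both $\psi$ and its action change by at most $RT/m$. For large $m$ we conclude that $I_{0,\tau}(\psi)\le M'$ and
\[
\|\psi-\phi\|_\tau\le\e+\delta/2+RT/m+w(\phi,T/m)\le2\e .\qedhere
\]
\end{proof}

\noindent{\bf 3.} The next lemma is our tool for estimating $\bar I$. Put
\[
H_R(y;t,X)=\sup_{|\lambda|\le R}[\lambda\cdot y-G(\lambda;t,X)],\qquad\text{so that }0\le H_R\le H .
\]

\begin{lemma}\label{L63}
Let $I(\phi)<\infty$ and $\e_0>0$. Let $\rho:(0,\infty)\to[0,\infty)$ be nonincreasing, with $\int_0^1\rho(r)\,dr=\infty$. Suppose that
\[
\int_0^TH_{\rho(r(t))}(\dot\phi_t;t,X)\,dt\le M
\]
for all $X\in D$ and all step functions $r:[0,T]\to(0,\e_0]$ with $\|X-\phi\|_t\le r(t)$ for every $t$. Then $\bar I(\phi)\le M$.
\end{lemma}

\begin{proof}
By Lemma \ref{L62} it suffices to show that $v_\e(\phi)\le M$ for $\e\le\e_0\wedge1$. Choose $\delta<\e/2$ with $\int_{2\delta}^\e\rho>M$, and let $m$ be so large that $\eta+w(\phi,T/m)\le\delta$.

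The controller will construct vectors $e_0,e_1,\dots$ and take for $y_i$ the point of $\mathbb L$ nearest to $\phi_{t_i}+\sum_{j<i}e_j$. Put $r_i=2\delta+\sum_{j<i}|e_j|$. The move $y_i$ is legal if $r_i\le\e$, and $\|\xi-\phi\|_t\le r_i$ for $t<t_{i+1}$.

Suppose $r_i\le\e$ and $\xi_i$ has been played. Write $\Delta_i=\phi_{t_{i+1}}-\phi_{t_i}$. Let $\lambda^*$ maximize $\lambda\cdot\Delta_i-G_i(\lambda)$ over $|\lambda|\le\rho(r_i)$, and put $e_i=\nabla G_i(\lambda^*)-\Delta_i$. The first order condition reads $-\lambda^*\cdot e_i=\rho(r_i)|e_i|$. Since $|y_{i+1}-y_i-\nabla G_i(\lambda^*)|\le\eta$, we have $\ell_i\le\lambda^*\cdot\nabla G_i(\lambda^*)-G_i(\lambda^*)$. Hence
\[
\ell_i+\rho(r_i)|e_i|\le\lambda^*\cdot\Delta_i-G_i(\lambda^*)\le\int_{t_i}^{t_{i+1}}H_{\rho(r_i)}(\dot\phi_t;t,\xi)\,dt .
\]
Monotonicity gives $\rho(r_i)|e_i|\ge\int_{r_i}^{r_{i+1}}\rho$. Sum over the stages played, and apply the hypothesis to $\xi$ continued by $\phi$ from $t_{i+1}$ on. We obtain
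\[
\sum_{j\le i}\ell_j+\int_{2\delta}^{r_{i+1}}\rho(r)\,dr\le M .
\]
So $r_{i+1}<\e$. By induction all moves are legal, and the total payment is at most $M$.
\end{proof}

\section{\bf Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{T1}]
The inequalities follow from Lemmas \ref{L42} and \ref{L52}. For their exactness we may assume $I(\phi)<\infty$. By Lemmas \ref{L61} and \ref{L62}, for each $\e\le1$ some approximate solution has $J^+(\phi)\ge\bar I_{2\e}(\phi)$. So the supremum of $J^+(\phi)$ is $\bar I(\phi)$.

Now let $\tilde Y^n$ solve the equation with the frozen coefficients $a(t,\phi)$, $b(t,\phi)$, $f(t,\phi,u)$. Its Lagrangian does not depend on the path. By Lemma \ref{L63}, its feedback action at $\phi$ is at most $I(\phi)$. The lower bound and a diagonal choice then give $\delta_n\to0$ with
\[
\linf P(\|\tilde Y^n-\phi\|<\delta_n)\ge-I(\phi).
\]
Let $\sigma=\inf\{t\le T:|\tilde Y^n_t-\phi_t|\ge\delta_n\}$, with $\inf\varnothing=\infty$. Put $X^n_t=\phi_t$ for $t<\sigma$, and recursively $X^n_t=Y^n_{\sigma\vee(\lfloor nt\rfloor/n)}$ for $t\ge\sigma$. Then $Y^n=\tilde Y^n$ up to $\sigma$, and $X^n$ is an approximate solution by Lemma \ref{L32}(i). It coincides with $\phi$ when $\|\tilde Y^n-\phi\|<\delta_n$. Hence $J^+(\phi)\le I(\phi)$.
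\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper LDP bound holds for every approximate solution. Indeed, let $A$ be measurable with uniform closure $\bar A$, and let $M<\inf_{\bar A}I$. By Theorem \ref{T1}, each point of $\mathcal K_M$ is the centre of an open ball $B$ which either misses $A$ or has $\lsup P(X^n\in B)\le-M$. Finitely many such balls cover a $\delta$-neighbourhood of $\mathcal K_M$. Lemma \ref{L32}(ii) now gives $\lsup P(X^n\in A)\le-M$.

Under (a), Theorem \ref{T1} also gives the lower bound in the uniform topology. Together with Lemma \ref{L41} this proves (b) and the last assertion of the theorem. Clearly (b) implies (c).

Suppose $\bar I(\phi)>I(\phi)$. By Theorem \ref{T1} there are an approximate solution, numbers $\e>0$ and $M>I(\phi)$, and an infinite set $\mathcal N$ on which $P(\|X^n-\phi\|<\e)\le e^{-nM}$. We may assume that $\mathcal N$ has infinite complement. On the complement, substitute an approximate solution with $J^+(\phi)=I(\phi)$. The resulting approximate solution has $J^-(\phi)<J^+(\phi)$. Uniform balls about a continuous path form a base of its Skorokhod neighbourhoods, so an LDP would force $J^-(\phi)=J^+(\phi)$. Thus (c) fails.
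\end{proof}

\section{\bf Explicit conditions on the coefficients}

\begin{lemma}\label{L81}
Let {\bf III} hold and $I(\phi)<\infty$. For every $N$,
\[
\int_{\{|\dot\phi_t|\le N\}}|H(\dot\phi_t;t,X)-H(\dot\phi_t;t,\phi)|\,dt\to0\quad\text{as }\|X-\phi\|\to0 .
\]
\end{lemma}

\begin{proof}
Apply {\bf III} to the vertices of the cube $[-N-1,N+1]^d$. We find $R$ such that $G(\lambda;t,X)\ge(N+1)|\lambda|-R$ for $X$ near $\phi$, a.e.\ $t$ and all $\lambda$. Then $H(y;t,X)=H_R(y;t,X)$ for $|y|\le N$, and \eqref{UC} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemma \ref{L52} gives $\bar I\ge I^{\rm Lip}$, and lower semicontinuity gives $I^{\rm Lip}\ge I$.

Let {\bf III} hold. For a Lipschitz $\psi$ of finite action, Lemmas \ref{L81} and \ref{L63}, with $\rho(r)=1/r$, give $\bar I(\psi)\le I(\psi)$. If also $\|\psi-\phi\|\le\e$, then $\bar I_{2\e}(\phi)\le\bar I_\e(\psi)\le I(\psi)$. Hence $\bar I\le I^{\rm Lip}$.

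Finally let $I(\phi)<\infty$. By {\bf III} there is $c$ such that for large $N$
\[
I(\phi^N)\le\int_0^TH(\dot\phi_t;t,\phi^N)\,dt+c\int_0^T1\{|\dot\phi_t|>N\}\,dt .
\]
By Lemma \ref{L81}, the first integrand converges in measure to $H(\dot\phi_t;t,\phi)$. Under {\bf IV} the convergence is dominated, so $I^{\rm Lip}(\phi)\le I(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $I(\phi)<\infty$. In (a) and (b) we consider paths with $\|X-\phi\|_t\le r\le1$ and absorb the local constant into $\omega$.

(a) On these paths $|a|,|b|\le B$ and $|b^\top\lambda|^2\ge\kappa|\lambda|^2$, with $\kappa>0$. In particular {\bf III} holds. Let $G_0$ be the jump part of $G$, and $L=\max(2,2B^2/\kappa)$. Since $\chi$ is convex and $\chi(s)\le\chi(|s|)$,
\[
LG_0(\lambda/L;t,\phi)\le2G_0(\lambda/2;t,\phi)\le G_0(\lambda;t,X)+K(|\lambda|\omega(r)).
\]
Therefore
\begin{equation}\label{cmp}
LG(\lambda/L;t,\phi)-G(\lambda;t,X)\le2B|\lambda|-\frac\kappa4|\lambda|^2+K(|\lambda|\omega(r)).
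\end{equation}
Define
\[
\rho(r)=\max\{R\ge0:K(R\omega(r))\le\kappa R^2/8\}.
\]
This function is finite and nonincreasing. As $K(s)/s^2$ is nondecreasing, the defining inequality holds for all $R\le\rho(r)$. So the right side of \eqref{cmp} is at most $8B^2/\kappa$ for $|\lambda|\le\rho(r)$, and
\begin{equation}\label{dom}
H_{\rho(r)}(\dot\phi_t;t,X)\le LH(\dot\phi_t;t,\phi)+8B^2/\kappa .
\end{equation}
The number $R=K^{-1}(1/r)/\omega(r)$ satisfies the defining inequality whenever $R\ge(8/(\kappa r))^{1/2}$. Hence
\[
\rho(r)\ge\frac{K^{-1}(1/r)}{\omega(r)}-\Big(\frac8{\kappa r}\Big)^{1/2},
\]
and $\int_0^1\rho=\infty$ by \eqref{osg}. Now use \eqref{dom} on $\{|\dot\phi_t|>N\}$ and Lemma \ref{L81} on the complement. Taking first $N$ large and then $\e_0$ small, we see that Lemma \ref{L63} applies with any $M>I(\phi)$.

(b) Let $0<\theta<1$ and $\rho=\theta/\omega$. The cumulant is a convex function of the triple $(\lambda\cdot a,\,b^\top\lambda,\,\lambda\cdot f)$. For $|\lambda|\le\rho(r)$ this gives
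\[
G((1-\theta)\lambda;t,\phi)\le(1-\theta)G(\lambda;t,X)+\theta c,\qquad c=\tfrac32+K(1).
\]
Hence $(1-\theta)H_{\rho(r)}(\dot\phi_t;t,X)\le H(\dot\phi_t;t,\phi)+\theta c$. Apply Lemma \ref{L63} and let $\theta\to0$.

(c) We use the time change argument of Alberti and Serra Cassano \cite{AS}. For $N\ge1$ let $\vartheta_t=|\dot\phi_t|$ if $|\dot\phi_t|>N$, and $\vartheta_t=1$ otherwise. Define $\psi^N$ by $\psi^N(\int_0^t\vartheta_s\,ds)=\phi_t$ and restrict it to $[0,T]$. These paths are Lipschitz and converge uniformly to $\phi$. By {\bf III} and convexity, $H(y;t,\phi)\le c$ for $|y|\le1$ and a.e.\ $t$. Changing variables, we get
\[
I(\psi^N)\le I(\phi)+c\int_{\{|\dot\phi_t|>N\}}|\dot\phi_t|\,dt .
\]
So there is no gap, and Theorem \ref{T3} applies.
\end{proof}

\section{\bf Counterexamples}

\noindent{\bf 1.} {\it Proof of Theorem \ref{T5}.} Above the curve $y=t^{1/3}$ the process will be able to climb cheaply by jumps. Below the curve jumps are switched off, except in a sparse sequence of small boxes. For some $n$, one jump from a box crosses the curve. For other $n$, the crossing must be made by the Wiener process, at a much higher cost.

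\smallskip
{\it Step 1: scales.} Put
\[
r_k=2^{-k},\qquad\beta_k=K^{-1}(2^k),\qquad\gamma_k=\omega(r_k)/r_k .
\]
The integral in \eqref{osg} over $[r_{k+1},r_k]$ is at least $\beta_k/(2\gamma_k)$. Hence
\begin{equation}\label{sum}
\sum_k\beta_k/\gamma_k<\infty,\qquad\varliminf_k k\beta_k/\gamma_k=0,\qquad\gamma_k\to\infty .
\end{equation}
As $K$ grows at least exponentially, $z_*=\inf_{k\ge1}k/(2\beta_k)$ is positive. By {\bf I}, both $q_*=q(h\ge z_*)$ and $\int_{h\ge z_*}h\,dq$ are finite.

For every large $k$ there is $z_k$ with
\begin{equation}\label{zk}
z_k\ge k/(2\beta_k),\qquad q(h\ge z_k)\ge e^{-2\beta_kz_k}.
\end{equation}
Indeed, suppose not, and write $z=k/(2\beta_k)$. Integrating the tail gives $\int_{h\ge z}e^{\beta_kh}\,dq\le2$. Since $\chi(s)\le s^2e^s/2$ for $s\ge0$,
\[
\int_{h<z}\chi(\beta_kh)\,dq\le\tfrac12\beta_k^2e^{k/2}\int_Eh^2\,dq=o(2^k).
\]
This contradicts $K(\beta_k)=2^k$. Fix $k_1\ge1$ such that \eqref{zk} and $\gamma_kz_*\ge64$ hold for $k\ge k_1$.

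\smallskip
{\it Step 2: the coefficient.} Choose integers $k_1<m_1<m_2<\dots$ and $n'_j\ge j$, in the order $m_1,n'_1,m_2,n'_2,\dots$, so that
\begin{equation}\label{choice}
\frac{m_j\beta_{m_j}}{\gamma_{m_j}}\le\frac1j,\qquad
n'_j\,q\Big(h>\frac{n'_jr_{m_j}}{4\omega(1)}\Big)\le e^{-jn'_j},\qquad
n'_jq_*(3r_{m_{j+1}})^3\le e^{-jn'_j}.
\end{equation}
This is possible by \eqref{sum}, and because $q(h>z)$ decays faster than any exponential. In the plane of points $(s,y)$, with the maximum norm, let
\[
Q_j=(r_{m_j},3r_{m_j})\times(-r_{m_j}/2,r_{m_j}/2),\qquad F=\{y\le s\}\setminus\bigcup_jQ_j .
\]
Define
\[
g(t,y)=\omega\big(1\wedge\dist((t^{1/3},y),F)\big).
\]
This function is bounded and continuous. It has modulus $\omega$ in $y$, because $\omega$ is subadditive.

We write $s=t^{1/3}$, and call an atom $(t,u)$ of $p^n$ a {\it point} if $h(u)\ge z_*$. The equation reads
\[
X^n_t=n^{-1/2}W^n_t+\Sigma_t,
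\]
where $\Sigma_t$ is the sum of the nonnegative jumps $n^{-1}g(v,X^n_{v-})h(u)$ over the points $(v,u)$ with $v\le t$. There are finitely many points, so there is a unique strong solution.

Fix $k_0\ge k_1$ so large that $\sigma=2r_{k_0}$ satisfies $2\sigma^3\le T\wedge1$ and
\begin{equation}\label{gap}
c_0:=64\sum_{k\ge k_0}\frac{\beta_k}{\gamma_k}<\frac1{256\sigma}.
\end{equation}
Let $B_n=\{n^{-1/2}|W^n_t|\le t^{1/3}/8\text{ for all }t\le2\sigma^3\}$. The maximal inequality on dyadic time intervals gives
\begin{equation}\label{BM}
P(B_n^c)\le2\sum_{i\ge0}\exp\big(-n2^{i/3}/(256\sigma)\big).
\end{equation}

\smallskip
{\it Step 3: crossing is expensive for $n=n'_j$.} By \eqref{choice}, outside an event of probability at most $2e^{-jn}$, there is no point with $s\le3r_{m_{j+1}}$ and every jump up to time $2\sigma^3$ is at most $r_{m_j}/4$. Suppose this holds and $B_n$ occurs. We claim that $\Sigma_t\le7s/8$ for $t\le2\sigma^3$.

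A first violation would occur at a jump, with $X^n_{t-}\le s$ and $g(t,X^n_{t-})>0$. Then $(s,X^n_{t-})\in Q_i$ for some $i\le j$, so $X^n_{t-}<s/2$ and $s>r_{m_j}$. But then $\Sigma_t\le s/2+s/8+s/4$, which is no violation.

Thus $X^n_t\le t^{1/3}<2\sigma$ for $t\le2\sigma^3$. For $O=\{X:\sup_{t<2\sigma^3}X_t>2\sigma\}$ we get from \eqref{BM}
\begin{equation}\label{up}
\linf P(X^n\in O)\le-1/(256\sigma).
\end{equation}

\smallskip
{\it Step 4: crossing is cheap along another sequence.} Let $m=m_j>k_0$, and put
\[
r=r_m,\qquad\zeta=\max_{k_1\le k\le m}z_k,\qquad n=\lfloor\zeta\gamma_m/64\rfloor .
\]
Then $n\to\infty$ as $j\to\infty$, and $m\beta_m\zeta=o(n)$ by \eqref{choice}.

Let $A_m$ be the event that there is exactly one point with $s\le2r$, and that it has $s\ge3r/2$ and $h\ge\zeta$. For $k_0\le k<m$, let $A_k$ be the event that at least $N_k=\lceil8n/(\gamma_kz_k)\rceil$ points have $r_k<s\le2r_k$ and $h\ge z_k$. These events and $B_n$ are independent. Suppose they all occur.

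At the first point $|X^n_{t-}|\le r/4$, so $g\ge\omega(r/4)\ge\omega(r)/4$. The jump is therefore at least $\zeta\omega(r)/(4n)\ge16r$. Thus $\Sigma\ge8r_{m-1}$ at $s=r_{m-1}$.

If $\Sigma\ge8r_k$ at $s=r_k$, then $X^n_{t-}-s\ge5r_k$ for $r_k<s\le2r_k$, so $g\ge\omega(r_k)$ there. The points of $A_k$ add at least $N_kz_k\omega(r_k)/n\ge8r_k$. Thus $\Sigma\ge8r_{k-1}$ at $s=r_{k-1}$. By induction, $X^n_{\sigma^3}\ge7\sigma$.

We now estimate the probabilities. By \eqref{zk},
\[
-\log P(A_m)\le m\log8+2\beta_m\zeta+8nr^3q_*\le8\beta_m\zeta+o(n).
\]
A Poisson variable of mean $\mu$ is at least $N$ with probability at least $(1-e^{-\mu/N})^N$. For $A_k$ we have $N_k\le n$, and hence $\mu/N_k\ge8^{-k}e^{-2\beta_kz_k}$. Using $k\le2\beta_kz_k$, we obtain
\[
-\log P(A_k)\le N_k(\log2+k\log8+2\beta_kz_k)\le8N_k\beta_kz_k\le64n\frac{\beta_k}{\gamma_k}+8\beta_m\zeta .
\]
Sum these bounds, and recall that $m\beta_m\zeta=o(n)$ and $P(B_n)\to1$. This gives
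\begin{equation}\label{low}
\lsup P(X^n_{\sigma^3}\ge7\sigma)\ge-c_0 .
\end{equation}

In the Skorokhod topology the set $O$ is open and contains the closure of $\{X_{\sigma^3}\ge7\sigma\}$. Under an LDP with any rate function, the left side of \eqref{low} could not exceed the left side of \eqref{up}. This contradicts \eqref{gap}.\qed

\medskip
\noindent{\bf 2.} {\it An exact solution may obey the LDP although $\bar I\ne I$.} Let $d=3$, $T=2$, $x=0$, $f=0$, and write $X=(U,V,Z)$. Let $U$ and $V$ be independent Wiener processes multiplied by $n^{-1/2}$. Put
\[
\alpha=\alpha(U)=\sup_{t\le1}\big(|U_t|-\sqrt{2t}\big)^+,\qquad s=\dist(V_1/\alpha,2\mathbb Z)\in[0,1],
\]
with $s=0$ if $\alpha=0$. Let $\dot Z_t=0$ for $t\le1$, and
\begin{equation}\label{Z}
\dot Z_t=2\sqrt{(Z_{t-}-\alpha)^+}+\sqrt\alpha\,1\{t>1+s\},\qquad t>1 .
\end{equation}
Conditions {\bf I} and {\bf II} hold. With $\mathcal E(u)=\frac12\int_0^2\dot u_t^2\,dt$, the action of a path $(u,v,z)$ starting at $0$ is $\mathcal E(u)+\mathcal E(v)$ if $z$ solves the corresponding equation, and is infinite otherwise.

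For $\alpha=0$ the solutions are $z^\theta_t=((t-1-\theta)^+)^2$, $0\le\theta\le1$. For $\alpha>0$ the solution is unique: it vanishes until $1+s$, and afterwards its speed is a positive continuous function of its position. Separating variables shows that it depends continuously on $(\alpha,s)$, and that $\|Z-z^s\|\to0$ as $\alpha\to0$, uniformly in $s$. By the law of the iterated logarithm, $\alpha(U)>0$ almost surely. So the stochastic equation has a unique strong solution.

The upper LDP bound was proved in Section 7. We check the lower bound at a path $(u,v,z)$ of finite action. If $\alpha(u)>0$, it follows from Schilder's theorem and continuity. Let $\alpha(u)=0$ and $z=z^\theta$, and fix $\e\le1$. Write $V_t=(t\wedge1)V_1+\tilde V_t$, and likewise for $v$. Then $U,V_1,\tilde V$ are independent, and $\mathcal E(v)=v_1^2/2+\mathcal E(\tilde v)$. Consider the event
\[
\|U-u\|<\delta,\qquad\|\tilde V-\tilde v\|<2\delta,\qquad|V_1-v_1|\le2\delta,\qquad|s-\theta|<\e .
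\]
For small $\delta$, it places $X^n$ within $4\e$ of $(u,v,z)$. The first inequality gives $0<\alpha<\delta$ almost surely. By periodicity, the last two then confine $V_1$ to a set of Lebesgue measure at least $2\delta\e$. Using the Gaussian density for $V_1$ and Schilder's theorem for $U$ and $\tilde V$, we find that the lower exponential rate of the event is at least
\[
-\mathcal E(u)-\mathcal E(\tilde v)-(|v_1|+2\delta)^2/2 .
\]
Letting $\delta\to0$ proves the LDP with the rate function $I$.

On the other hand, $\phi=(0,0,z^0)$ has $I(\phi)=0$. Suppose a feedback satisfies \eqref{adm} with $M\le1$ and $\e<1$. Its trajectory on $[0,1]$ has $|u_t|\le\sqrt{2t}$ by the Cauchy--Schwarz inequality, so $\alpha(u)=0$. It can therefore be continued to a trajectory on $[0,2]$ with $z\equiv0$, which violates \eqref{adm} at $t=2$. Hence $\bar I(\phi)\ge1>I(\phi)$.

\begin{thebibliography}{99}

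\bibitem{AAPR} A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger, Large deviations for Markov jump processes with uniformly diminishing rates, arXiv:2102.13040.

\bibitem{AS} G. Alberti and F. Serra Cassano, Non-occurrence of gap for one-dimensional autonomous functionals, in: {\it Calculus of Variations, Homogenization and Continuum Mechanics}, World Scientific, 1994, 1--17.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Variational representations for continuous time processes, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 47} (2011), 725--747.

\bibitem{CM} R. Cerf and C. Mariconda, The Lavrentiev phenomenon, arXiv:2404.02901.

\bibitem{CF} A. Chiarini and M. Fischer, On large deviations for small noise It\^o processes, {\it Adv. Appl. Probab.} {\bf 46} (2014), 1126--1147; arXiv:1212.3223.

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

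\bibitem{FZ} S. Fang and T. Zhang, Stochastic differential equations with non-Lipschitz coefficients: I. Pathwise uniqueness and large deviation, arXiv:math/0311032.

\bibitem{FK} J. Feng and T. G. Kurtz, {\it Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell, {\it Random Perturbations of Dynamical Systems}, Springer, 1984.

\bibitem{KS} N. N. Krasovskii and A. I. Subbotin, {\it Game-Theoretical Control Problems}, Springer, 1988.

\bibitem{LP} R. Sh. Liptser and A. A. Pukhalskii, Limit theorems on large deviations for semimartingales, {\it Stochastics Stochastics Rep.} {\bf 38} (1992), 201--249; arXiv:math/0510028.

\bibitem{P01} A. Puhalskii, {\it Large Deviations and Idempotent Probability}, Chapman \& Hall/CRC, 2001.

\bibitem{P04} A. Puhalskii, On some degenerate large deviation problems, {\it Electron. J. Probab.} {\bf 9} (2004), 862--886.

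\end{thebibliography}
\end{document}
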